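# Testing Conditional Independence Given an Unobserved Variable, with Applications to de Finetti Mixtures and Latent Class Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Many models for categorical data assert that the observed variables become independent after conditioning on an unobserved one. We determine, up to logarithmic factors, how many observations are needed to test such an assertion against alternatives at total variation distance $\varepsilon$. Testing whether a distribution on $\{1,\dots,d\}^\ell$ is a mixture of i.i.d. laws requires order $d^\ell/(\varepsilon^2\log d)$ observations, while order $d^\ell/\varepsilon^2$ suffice. For $\ell=2$ this is the problem of testing complete positivity, for which Bădescu and O'Donnell left open the gap between $d/\varepsilon^2$ and $d^2/\varepsilon^2$. We also show that testing whether a $d_1\times d_2$ table with $d_1\le d_2$ is explained by $k$ latent classes takes $kd_2/\varepsilon^2$ observations, up to logarithmic factors, whenever $3\le k\le 3d_1/4$. The upper bound is attained by a test based on inner products of weighted residuals.

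## 1 Introduction

In psychometrics, epidemiology and text analysis, dependence between categorical measurements is routinely explained by a common cause that is not recorded. Methods for fitting such explanations are well developed, from classical latent structure analysis [12] to recent estimators of low-rank probability matrices [6, 13, 14]. Much less is known about how much data it takes to check them.

The explanation usually takes one of two forms. In the first, repeated measurements $X_1,\dots,X_\ell\in[d]$ are i.i.d. given an unobserved variable, so that their joint law is
$$p=\int \pi^{\otimes \ell}\,d\nu(\pi) \tag{1}$$
for some law $\nu$ on probability vectors. We call these *de Finetti mixtures*. When $\ell=2$, they are the completely positive matrices whose entries sum to one. In the second form, $X\in[d_1]$ and $Y\in[d_2]$ are independent given an unobserved $Z\in[k]$, so that
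$$p_{ij}=\sum_{z=1}^k \mathbb P(Z=z)\,\mathbb P(X=i\mid Z=z)\,\mathbb P(Y=j\mid Z=z). \tag{2}$$
This *latent class model* says that $p$ has non-negative rank at most $k$.

For observed $Z$, the limits of conditional independence testing have been studied closely. Canonne et al. [5] give tests and lower bounds for discrete $Z$. Shah and Peters [20] show that for continuous $Z$ no test has power exceeding its size. Lundborg, Shah and Peters [18] reach the same conclusion for Gaussian functional data. They place a confounder along a random sign vector, and show by a second moment calculation that the resulting mixture of null laws is close to the alternative. They then recover a useful test by fitting regressions and examining inner products of the residuals. Our arguments for unobserved $Z$ follow a broadly similar outline.

The closest earlier work on that setting is by Bădescu and O'Donnell [3]. For (1) with $\ell=2$, they prove that testing needs $\Omega(d/\varepsilon^2)$ observations and note that $O(d^2/\varepsilon^2)$ suffice. They leave the gap open. As evidence for the larger value, they show that *estimating* a completely positive distribution needs $\Omega(d^2/\varepsilon^2)$ observations.

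For (2), the case $k=1$ is independence testing, whose sample complexity is known [8]. Huang et al. [13] show that order $d$ observations are needed to distinguish rank one from rank two in a $d\times d$ table. We know of no earlier lower bound for testing that grows with $k$.

### 1.1 Main contributions and organisation of the paper

**Testing for a de Finetti mixture is almost as hard as estimating an arbitrary distribution.** In Section 2 we prove a lower bound of order $d^\ell/(\varepsilon^2\log d)$ for every fixed $\ell\ge2$. For $\ell=2$, this improves the bound of [3] by a factor of order $d/\log d$ and settles their problem up to one logarithm.

**Testing for $k\geq 3$ latent classes is almost as hard as estimating them.** Section 2 also gives a lower bound of order $kd_2/(\varepsilon^2\log^3d_2)$. It holds even when the table is known to have rank at most $k$.

**A test based on residuals attains the latent class bound up to logarithms.** Section 3 describes the test. In Section 4 we show that its power does not depend on how the model is fitted, and that weighted least squares fits well enough to control its size.

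Section 5 discusses the gaps that remain. The proofs are in the supplementary material.

### 1.2 Preliminaries and notation

We write $[d]=\{1,\dots,d\}$. For arrays, $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\langle\cdot,\cdot\rangle$ are taken entrywise, and $d_{\rm TV}(p,q)=\|p-q\|_1/2$. The operator and Hilbert–Schmidt norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$.

Let $\mathcal D_{d,\ell}$ and $\mathcal M_k$ be the sets of distributions of the forms (1) and (2). Throughout, $2\le d_1\le d_2$. For a null hypothesis $\mathcal P_0$, let $\mathcal Q_\varepsilon$ be the set of distributions at total variation distance at least $\varepsilon$ from every member of $\mathcal P_0$. A test $\psi_n$ is a possibly randomised function of $n$ i.i.d. observations, with $\psi_n=1$ denoting rejection. The *sample complexity* $N(\mathcal P_0,\varepsilon)$ is the least $n$ for which some test has size at most $1/3$ and power at least $2/3$ throughout $\mathcal Q_\varepsilon$.

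## 2 The hardness of testing conditional independence given an unobserved variable

The set $\mathcal D_{d,\ell}$ is convex, so any *single* alternative can be detected by a linear statistic from $O(\varepsilon^{-2})$ observations. Unlike in [18], therefore, no fixed alternative can be hidden. Hardness must come from not knowing which linear statistic to use.

**Theorem 1.** *Let $\ell\ge2$, $\delta>0$ and $\mathcal P_0=\mathcal D_{d,\ell}$. There exist $c,\varepsilon_0>0$ depending only on $\ell$, and $d_0$ depending only on $\ell$ and $\delta$, with the following property. If $d\ge d_0$, $0<\varepsilon\le\varepsilon_0$ and*
$$n\le \frac{c\,d^\ell}{\varepsilon^2\log d},$$
*then every test satisfies*
$$\inf_{p\in\mathcal Q_\varepsilon}\mathbb P_p(\psi_n=1)\le\sup_{p\in\mathcal P_0}\mathbb P_p(\psi_n=1)+\delta. \tag{3}$$
*This remains true if the infimum is restricted to exchangeable $p$.*

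The empirical distribution $\hat p$ satisfies $\mathbb E\|\hat p-p\|_1\le(d^\ell/n)^{1/2}$. Rejecting when $\hat p$ is at total variation distance at least $\varepsilon/2$ from the null therefore gives the upper bound in the next result, by Markov's inequality.

**Corollary 1.** *For $d$ sufficiently large and $\varepsilon\le\varepsilon_0$,*
$$\frac{c\,d^\ell}{\varepsilon^2\log d}\le N(\mathcal D_{d,\ell},\varepsilon)\le\Big\lceil\frac{9d^\ell}{\varepsilon^2}\Big\rceil .$$

To see the idea for $\ell=2$, arrange the symbols in pairs labelled $\pm1$, and split the pairs into two groups. Fill the table between the groups with order $d^2$ blocks proportional to
$$\begin{pmatrix}y&1\\1&y\end{pmatrix},$$
each with its own $y$. An unobserved random sign shared by the two measurements can generate any such block, but it leaves mass proportional to $|y-1|$ on the diagonal. We fix the diagonal in advance. Membership of the null is then governed by the average of $|y-1|$, which cannot be estimated accurately from few observations per block.

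The latent class model is not convex, but a similar conclusion holds.

**Theorem 2.** *Let $\delta>0$ and $\mathcal P_0=\mathcal M_k$. There exist absolute constants $c,\varepsilon_0>0$, and $d_0$ depending only on $\delta$, with the following property. If $3\le k\le3d_1/4$, $d_2\ge d_0$, $0<\varepsilon\le\varepsilon_0$ and*
$$n\le c\,kd_2\max\Big\{\frac1{\varepsilon^2\log^3d_2},\frac1{\varepsilon\log d_2}\Big\},$$
*then every test satisfies (3). This remains true if the infimum is restricted to $p$ of rank at most $k$.*

The last statement shows that the obstacle is the non-negativity in (2), which rank-based methods such as [16] do not examine. Some restriction on $k$ is needed. For a $4\times d$ table and fixed $\varepsilon$, independence can be tested with $O(d^{2/3})$ observations [8], whereas three latent classes need $\Omega(d/\log d)$.

Both proofs compare mixtures through a second moment calculation. The mixing laws have matching moments, a device developed for functional estimation in [4, 15, 17, 23, 24]. Our contribution lies in the tables that carry these laws, and in the proofs that the tables belong to the null or are far from it.

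## 3 Testing methodology

### 3.1 Motivation

For $\mathcal M_k$ with $k\ll d_1$, estimating the whole table is wasteful. Instead we fit the null model and estimate the size of the residual on fresh data. This is the learn-then-test strategy of [1], with a statistic formed from inner products of residuals as in [18].

The choice of norm matters, since the $\ell_1$ norm of a residual is hard to estimate [15]. We use a Hilbert–Schmidt norm weighted by the margins. This dominates the total variation distance, and its square has an unbiased estimator of small variance. Normalising by the margins is also used for estimation in [13, 14].

### 3.2 The test

Split $3n$ observations into three parts of size $n$.

1. From the first part, compute the empirical margins $\hat p_{i\cdot}$ and $\hat p_{\cdot j}$, and set $r_i=\hat p_{i\cdot}+1/d_1$ and $t_j=\hat p_{\cdot j}+1/d_2$. For a matrix $A$, write $\tilde A_{ij}=A_{ij}/\sqrt{r_it_j}$ and $\|A\|_w=\|\tilde A\|_{\rm HS}$.
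2. Using only the first two parts, produce a fit $\hat q\in\mathcal M_k$.
3. For the observations $(x_a,y_a)$ in the third part, form the residuals $R_a=e_{x_a}e_{y_a}^\top-\hat q$ and compute
$$T=\frac1{n(n-1)}\sum_{a\ne a'}\langle\tilde R_a,\tilde R_{a'}\rangle .$$
4. Reject if $T>\varepsilon^2/2$.

We denote this test by $\psi$.

## 4 Theoretical properties of the test

In this section $k\geq1$, $0<\varepsilon\le1$, and
$$n\ge C\,kd_2\log(2d_2)/\varepsilon^2. \tag{4}$$

### 4.1 Size and power of the test

The quality of the fit affects only the size.

**Theorem 3.** *For every $\alpha\in(0,1)$ there is $C$ such that (4) implies the following, for any method of fitting.*

*(i) For $p\in\mathcal M_k$, $\mathbb P_p(\psi=1)\le\alpha+\mathbb P_p(\|\hat q-p\|_w>\varepsilon/2)$.*

*(ii) For $p\in\mathcal Q_\varepsilon$, $\mathbb P_p(\psi=1)\ge1-\alpha$.*

### 4.2 The test using weighted least squares

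Let $\hat q$ minimise $\|\hat p^{(2)}-q\|_w$ over the compact set $\mathcal M_k$, where $\hat p^{(2)}$ is the empirical distribution of the second part.

**Theorem 4.** *For every $\alpha\in(0,1)$ there is $C$ such that (4) implies $\mathbb P_p(\|\hat q-p\|_w>\varepsilon/2)\le\alpha$ for all $p\in\mathcal M_k$.*

No lower bounds on the class probabilities, and no separation between the classes, are required. Theorems 2–4 together give the following.

**Corollary 2.** *There are absolute constants $c,C>0$ such that, for $3\le k\le3d_1/4$, $d_2$ sufficiently large and $\varepsilon\le\varepsilon_0$,*
$$\frac{c\,kd_2}{\varepsilon^2\log^3d_2}\le N(\mathcal M_k,\varepsilon)\le\frac{C\,kd_2\log d_2}{\varepsilon^2}.$$

## 5 Conclusion

For both forms of latent conditional independence, the sample size needed to test the model is within logarithmic factors of one that suffices to estimate it. In particular, no test of complete positivity uses $O(d^{2-\gamma})$ observations for a fixed $\gamma>0$ and small fixed $\varepsilon$.

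We have not determined the logarithmic factors. A factor $\log d$ separates the bounds in Corollary 1, and we do not know which side is sharp. Theorem 2 does not cover $k=2$, where rank and non-negative rank coincide [7], or $k$ close to $d_1$. Finally, our results concern sample size only, and we make no claim that the fit in Section 4.2 can be computed efficiently.

# Supplementary material

Section A proves the results of Section 2, and Section B proves those of Section 4.

## A Hardness of testing latent conditional independence

### A.1 Auxiliary lemmas

The three lemmas here are versions of known tools, proved for completeness. The first is the mixture argument of [10], applied to Poisson counts.

**Lemma 1.** *Let $P$ be a random non-negative array with $\|P\|_1\ge s_0>0$ and law $\Pi_0$ or $\Pi_1$. Given $P$, draw independent Poisson counts with means $\lambda P$. Suppose that:*

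- *the two resulting laws of the counts are within total variation distance $\gamma$;*
- *under $\Pi_0$, $P/\|P\|_1\in\mathcal P_0$ with probability at least $1-\gamma$;*
- *under $\Pi_1$, $P/\|P\|_1\in\mathcal Q$ with probability at least $1-\gamma$, for a given set $\mathcal Q$.*

*If $n\le\lambda s_0/2$, then every test satisfies*
$$\inf_{p\in\mathcal Q}\mathbb P_p(\psi_n=1)\le\sup_{p\in\mathcal P_0}\mathbb P_p(\psi_n=1)+3\gamma+e^{-\lambda s_0/8}.$$

*Proof.* List the counted cells, with multiplicity, in random order. Given $P$ and the length of the list, its entries are i.i.d. from $P/\|P\|_1$. By Chernoff's bound, the length is below $n$ with probability at most $e^{-\lambda s_0/8}$.

Accept in that case, and otherwise apply $\psi_n$ to the first $n$ entries. Under $\Pi_0$, this rule rejects with probability at most the size plus $\gamma$. Under $\Pi_1$, it rejects with probability at least the minimum power less $\gamma+e^{-\lambda s_0/8}$. These two probabilities differ by at most $\gamma$. ∎

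The next lemma is the second moment calculation; see also [15, 24].

**Lemma 2.** *Let $y_0,y_1$ be random variables in $[y_-,y_+]\subset[0,\infty)$, where $y_-<y_+$, with the same first $K$ moments. If $\lambda(y_+-y_-)^2/(y_++y_-)\le K/6$, then the mixtures $\mathbb E\,{\rm Poi}(\lambda y_0)$ and $\mathbb E\,{\rm Poi}(\lambda y_1)$ are within total variation distance $2^{-K}$.*

*Proof.* Let $f_x$ be the ${\rm Poi}(x)$ mass function and $\mu=\lambda(y_++y_-)/2$. Then
$$\sum_if_x(i)f_{x'}(i)/f_\mu(i)=\exp\{(x-\mu)(x'-\mu)/\mu\}.$$
Write $g_0,g_1$ for the two mixtures. Cauchy–Schwarz and expansion of the exponential give
$$\|g_0-g_1\|_1^2\le\sum_i\frac{\{g_0(i)-g_1(i)\}^2}{f_\mu(i)}=\sum_{j>K}\frac{\{\mathbb E(\lambda y_0-\mu)^j-\mathbb E(\lambda y_1-\mu)^j\}^2}{j!\,\mu^j}\le4\sum_{j>K}\frac{(K/12)^j}{j!}.$$
As $j!\ge(j/e)^j$, the right-hand side is at most $4\sum_{j>K}4^{-j}\le4\cdot4^{-K}$. ∎

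The mixing laws are a variant of the Chebyshev construction in [22].

**Lemma 3.** *For each integer $K\ge1$ and $x_*\in\{-1,1\}$, there are random variables $V_0,V_1$ with the same first $K$ moments such that:*

*(i) $V_0\in[0,648K^2]$ and $V_1\in\{x_*\}\cup[0,648K^2]$;*

*(ii) $\mathbb P(V_1=x_*)\ge36/37$ and $\mathbb E|V_0|,\mathbb E|V_1|\le10$;*

*(iii) if $x_*=1$, then $\mathbb E\sqrt{V_1}-\mathbb E\sqrt{V_0}\ge18/37$.*

*Proof.* Let $x_0,\dots,x_K$ be the extreme points of the Chebyshev polynomial $T_K$, mapped affinely to $[324,324(1+K^2)]$. Let $L_j$ be the associated Lagrange polynomials. As $x_*$ lies to the left of this interval, the numbers $L_j(x_*)$ alternate in sign. Hence
$$\sum_j|L_j(x_*)|=T_K\Big(1+\frac{2(324-x_*)}{324K^2}\Big)\le T_K(1+4/K^2)\le\cosh\sqrt8<9.$$
Put $w_j=x_*L_j(x_*)/x_j$. Then
$$\sum_j|w_j|x_j\le9,\qquad\sum_j|w_j|\sqrt{x_j}\le\tfrac12,\qquad\sum_j|w_j|\le\tfrac1{36}.$$

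For a polynomial $f$ of degree at most $K$, interpolating $\{f(x)-f(0)\}/x$ gives
$$f(x_*)-f(0)=\sum_jw_j\{f(x_j)-f(0)\}.$$
Thus the non-negative measures
$$\nu_0=\Big(1-\sum_jw_j\Big)\delta_0+\sum_j(w_j)_+\delta_{x_j},\qquad\nu_1=\delta_{x_*}+\sum_j(-w_j)_+\delta_{x_j}$$
agree on all such polynomials. Their common mass lies in $[1,37/36]$. Normalising them gives laws satisfying (i) and (ii). Property (iii) follows from $\int\sqrt x\,d(\nu_1-\nu_0)=1-\sum_jw_j\sqrt{x_j}\ge1/2$. ∎

### A.2 Proof of Theorem 1

Constants in this proof depend only on $\ell$. Put $m=\lfloor d/(2\ell)\rfloor$ and $K=\lceil(\ell+1)\log_2d\rceil$. Let $\tau\le1/50$ be a multiple of $\varepsilon$, fixed below. Write $\mathcal C$ for the cone of finite sums of tensors $v^{\otimes\ell}$ with $v\ge0$. Every non-zero element of $\mathcal C$ normalises to a member of $\mathcal D_{d,\ell}$.

**The mixing laws.** Take $V_0,V_1$ from Lemma 3 with $x_*=1$. Under $\Pi_h$, $h\in\{0,1\}$, let the variables $y_{\mathbf a}$, $\mathbf a\in[m]^\ell$, be independent copies of
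$$y=(1\pm\tau\sqrt{V_h})^2,$$
where the sign is uniform and independent of $V_h$. Averaging over the sign turns $y^j$ into a polynomial of degree $j$ in $V_h$. So the two laws of $y$ share $K$ moments.

Let $\mu_h$ be the mean of $|y-1|$ under $\Pi_h$. Since $y-1=\pm2\tau\sqrt{V_h}+\tau^2V_h$, Lemma 3 gives
$$\mu_1-\mu_0\ge\tfrac{36}{37}\tau-20\tau^2\ge\tau/2,\qquad\mu_h\le7\tau,\qquad|y-1|\le66\tau K^2. \tag{5}$$

**The array.** Label $2\ell m$ of the symbols by $(i,a,s)$, with *group* $i\in[\ell]$, index $a\in[m]$ and sign $s=\pm1$. We call $(i,a)$ a *pair*. The remaining symbols receive no mass. A cell of $[d]^\ell$ is *full* if it contains one symbol from each group, and *partial* otherwise.

For $\mathbf a\in[m]^\ell$ and $\sigma=\pm1$, define the following elements of $\mathcal C$:
$$G_{\mathbf a}=\Big\{\frac12\sum_i(e_{i,a_i,1}+e_{i,a_i,-1})\Big\}^{\otimes\ell},\qquad F^\sigma_{\mathbf a}=2^{1-\ell}\sum_{\mathbf s:\,\prod_is_i=\sigma}\Big(\sum_ie_{i,a_i,s_i}\Big)^{\otimes\ell}.$$
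In $F^\sigma_{\mathbf a}$, the unobserved variable is a random sign vector with prescribed product. Let $\sigma_{\mathbf a}=1$ if $y_{\mathbf a}\ge1$, and $\sigma_{\mathbf a}=-1$ otherwise. Set
$$J_{\mathbf a}=\min(y_{\mathbf a},1)\,G_{\mathbf a}+\tfrac12|y_{\mathbf a}-1|\,F_{\mathbf a}^{\sigma_{\mathbf a}},\qquad J=\sum_{\mathbf a}J_{\mathbf a}\in\mathcal C.$$
On a full cell with indices $\mathbf a$, the value of $J$ is $2^{-\ell}y_{\mathbf a}$ if the signs have product $1$, and $2^{-\ell}$ otherwise.

Write $J=J^{\rm full}+J^{\rm part}$ according to the type of cell, and let $\bar J$ be the mean of $J^{\rm part}$ under $\Pi_0$. We shall replace $J^{\rm part}$ by $\bar J$, and need some slack to do so.

Let $\mathcal S$ be the family of sets of between $1$ and $\ell-1$ pairs from distinct groups. For $S\in\mathcal S$, the symmetric tensors of order $\ell$ on the $2|S|$ symbols of $S$ are spanned by the $v^{\otimes\ell}$ with $v$ a probability vector on these symbols. This is because a homogeneous polynomial that vanishes on the simplex is zero. Choose a basis $\{v^{\otimes\ell}:v\in\mathcal B_S\}$, identical up to relabelling for all $S$ of a given size. Any such symmetric tensor $A$ then has coefficients at most $C_1\|A\|_\infty$ in absolute value. Define
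$$R=\sum_{S\in\mathcal S}m^{\ell-|S|}\sum_{v\in\mathcal B_S}v^{\otimes\ell}.$$
This tensor is supported on partial cells and satisfies $\|R\|_1\le C_2m^\ell$. With $\eta=\tau/(16C_2)$, our array under both hypotheses is
$$P=J^{\rm full}+\bar J+\eta R.$$
It is symmetric and non-negative. The full cells with sign product $-1$ show that $\|P\|_1\ge m^\ell$.

**Under $\Pi_0$, the array lies in $\mathcal C$.** Write $J^{\rm part}-\bar J=\sum_{S\in\mathcal S}A_S$, where $A_S$ is supported on the cells whose symbols come from exactly the pairs in $S$. Each $A_S$ is symmetric.

An entry of $A_S$ is a sum of $m^{\ell-|S|}\ge m$ independent centred terms, one for each $\mathbf a$ extending $S$. Since $\|J_{\mathbf a}-G_{\mathbf a}\|_\infty\le\frac32|y_{\mathbf a}-1|$, (5) bounds each term by $C\tau K^2$. By Hoeffding's inequality and a union bound,
$$C_1\|A_S\|_\infty\le\eta m^{\ell-|S|}\quad\text{for all }S,$$
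with probability at least $1-Cm^\ell e^{-cm/K^4}$. On this event, every tensor
$$\eta m^{\ell-|S|}\sum_{v\in\mathcal B_S}v^{\otimes\ell}-A_S$$
has non-negative coefficients in its basis. Hence $P=J+(\eta R-\sum_SA_S)\in\mathcal C$.

**Under $\Pi_1$, the array is far from $\mathcal C$.** As in [3], we exhibit a form that is non-negative on the orthant. The penalty between different pairs below is in the spirit of [11].

For $v\ge0$, put $x_{ia}=v_{i,a,1}-v_{i,a,-1}$ and $z_{ia}=v_{i,a,1}+v_{i,a,-1}$. Since $|x_{ia}|\le z_{ia}$,
$$Q_i:=\sum_ax_{ia}^2+\sum_{a\ne a'}z_{ia}z_{ia'}\ge\Big(\sum_a|x_{ia}|\Big)^2.$$
Consider the two forms of degree $\ell$
$$w_1(v)=\frac{Q_1+Q_2}2\prod_{i\ge3}\sum_az_{ia},\qquad w_2(v)=\sum_{\mathbf a}\sigma_{\mathbf a}\prod_ix_{ia_i}.$$
For $v\ge0$,
$$w_1(v)\ge\prod_i\sum_a|x_{ia}|\ge w_2(v).$$
Expanding the products gives arrays $W_1,W_2$ with $\langle W_j,v^{\otimes\ell}\rangle=w_j(v)$ and entries in $[-1,1]$. Here $W_1$ is supported on partial cells and does not depend on the $y_{\mathbf a}$, while $W_2$ is supported on full cells. Thus $W=W_1-W_2$ satisfies $\|W\|_\infty\le1$ and $\langle W,q\rangle\ge0$ for all $q\in\mathcal D_{d,\ell}$.

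Both forms vanish at the vector defining $G_{\mathbf a}$. Both equal $1$ at every vector occurring in $F_{\mathbf a}^{\sigma_{\mathbf a}}$. Therefore
$$\langle W_1,J_{\mathbf a}\rangle=\langle W_2,J_{\mathbf a}\rangle=\tfrac12|y_{\mathbf a}-1|,$$
and so
$$\langle W,P\rangle\le\frac12\Big(m^\ell\mu_0-\sum_{\mathbf a}|y_{\mathbf a}-1|\Big)+\frac{\tau m^\ell}{16}.$$

Under $\Pi_1$, Hoeffding's inequality places the sum within $\tau m^\ell/4$ of $m^\ell\mu_1$ with probability at least $1-2e^{-cm/K^4}$. By (5), we then have $\langle W,P\rangle\le-\tau m^\ell/16$ and $\|P\|_1\le C_3m^\ell$. It follows that $P/\|P\|_1$ is at total variation distance at least $\tau/(32C_3)$ from $\mathcal D_{d,\ell}$. We take $\tau=32C_3\varepsilon$, and choose $\varepsilon_0$ so that $\tau\le1/50$.

**The counts are almost identically distributed.** The variable $y_{\mathbf a}$ enters $P$ only through $\ell!\,2^{\ell-1}$ equal entries. Their total count is ${\rm Poi}(\lambda\,\ell!\,y_{\mathbf a}/2)$ and is sufficient for $y_{\mathbf a}$.

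With $\varrho=26\tau K$, the variable $y$ lies between $y_-=(1-\varrho)_+^2$ and $y_+=(1+\varrho)^2$. Treating $\varrho\le1$ and $\varrho>1$ separately shows that $(y_+-y_-)^2/(y_++y_-)\le8\varrho^2$. Lemma 2 therefore applies with $\lambda=c/(\tau^2K)$. By independence, the two laws of the whole array of counts are within distance $m^\ell2^{-K}\le1/d$.

All the exceptional probabilities tend to zero as $d\to\infty$, uniformly in $\varepsilon\le\varepsilon_0$. Lemma 1 with $s_0=m^\ell$ completes the proof. ∎

### A.3 Proof of Theorem 2

The construction uses heavy *anchor* columns to fix the latent classes, as in the study of non-negative factorisations [2, 9]. Its four-row blocks come from the standard matrix of rank three and non-negative rank four [7].

**The array.** Let $m=\lfloor k/3\rfloor$. Use $m$ blocks of four rows, together with $k-3m$ single rows. This is possible because $k+m\le d_1$. Block $g$ carries three anchor vectors
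$$A_{g1}=(1,0,1,0),\qquad A_{g2}=(0,1,0,1),\qquad A_{g3}=(0,0,1,1),$$
which vanish outside the block. Each single row carries its own indicator vector as an anchor. This gives $k$ anchors, which we also index as $A_h$, $h\in[k]$.

Let $b$ be the largest power of two not exceeding $d_2-k$. Then $b>d_2/8$, and $m<2b\le3(b-1)$ for large $d_2$. Form $H\in\{\pm1\}^{m\times b}$ from non-constant rows of the Sylvester–Hadamard matrix of order $b$, using each at most three times. Then $\|H\|_{\rm op}^2\le3b$, and $B_{gj}=(1+H_{gj})/2$ has exactly $b/2$ ones in each row.

Let $K=\lceil3\log_2d_2\rceil$, $M=1536b$ and $0<\tau\le1/11$. Under $\Pi_0$ and $\Pi_1$, let the $V_{gj}$ be independent copies of $V_0$ and $V_1$ respectively, from Lemma 3 with $x_*=-1$. The array $P$ has $k$ anchor columns $MA_h$, and $b$ data columns
$$P_j=\sum_gB_{gj}(A_{g1}+A_{g2}+\tau V_{gj}A_{g3}).$$
All other entries are zero. In block $g$, the column $P_j$ equals $B_{gj}(1,1,1+\tau V_{gj},1+\tau V_{gj})$.

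Thus $P$ is non-negative, has rank at most $k$, and satisfies $\|P\|_1\ge kM$. Under $\Pi_0$, every column is a non-negative combination of anchors, so $P/\|P\|_1\in\mathcal M_k$.

Under $\Pi_1$, let $\mathcal V=\{(g,j):B_{gj}=1,\ V_{gj}=-1\}$. By Hoeffding's inequality, with probability at least $1-2me^{-cb/K^4}$,
$$|\mathcal V|\ge mb/4,\qquad\sum_jB_{gj}|V_{gj}|\le11b/2\quad\text{for all }g. \tag{6}$$

Define an array $W$ as follows.

- In the columns of $A_{g1}$, $A_{g2}$ and $A_{g3}$, it equals $(\frac34,0,\frac14,0)$, $(0,\frac34,0,\frac14)$ and $(0,0,\frac12,\frac12)$ on block $g$.
- In the column of a single-row anchor, it equals that anchor.
- For $(g,j)\in\mathcal V$, it equals $(1,1,-1,-1)$ on block $g$ of data column $j$.

All other entries are zero. Then $\|W\|_\infty\le1$ and
$$\langle W,P\rangle=kM+2\tau|\mathcal V|. \tag{7}$$

The next lemma bounds what any one latent class can contribute. It is a penalised form of the hyperplane separation bound for non-negative rank, due to Fiorini and presented in [19].

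**Lemma 4.** *On the event (6), all non-negative vectors $u,v$ satisfy*
$$\langle W,uv^\top\rangle-8\|(uv^\top-P)_+\|_1\le M.$$

*Proof.* We may assume $\|u\|_1=1$. Put $\bar A_h=A_h/\|A_h\|_1$ and $D=\min_h\|u-\bar A_h\|_1\le2$. The left-hand side is a sum over columns, and we maximise each term over its own coordinate $x\ge0$ of $v$. Zero columns of $P$ contribute at most zero. It suffices to show that the anchor columns contribute at most $M(1-D/8)$, and the data columns at most $192bD=MD/8$.

*Anchor columns.* Let $o_h$ be the mass of $u$ outside the support of $A_h$, and let $\bar u_h$ be its largest entry on that support. Let $\delta_h$ be the absolute difference between its two entries there, with $\delta_h=0$ for a single row. The term for this column is
$$x\langle W_h,u\rangle-8\|(xu-MA_h)_+\|_1.$$
If $\bar u_h=0$, its maximum is $\phi_h=0$. Otherwise it is linear on $[0,M/\bar u_h]$ and decreasing thereafter, so its maximum is
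$$\phi_h=M(\langle W_h,u\rangle-8o_h)_+/\bar u_h.$$
We have $\langle W_h,u\rangle\le\bar u_h-\delta_h/4$, $\bar u_h\le 1$ and $\|u-\bar A_h\|_1\le\delta_h+2o_h$. Hence $\phi_h\le M(1-D/4)$. This proves the bound if at most one $\phi_h$ is positive.

If $\phi_h>0$, then $o_h<1/8$. So two anchors with disjoint supports cannot both have $\phi_h>0$. By symmetry, the only case left is that exactly $A_{g1}$ and $A_{g3}$ do. Write $u_1,\dots,u_4$ for the entries of $u$ in block $g$. Then $o_{g1}\ge u_4$, $o_{g3}\ge u_1$ and $\bar u_{g1},\bar u_{g3}\ge u_3>0$. Consequently
$$\phi_{g1}+\phi_{g3}\le\frac M{u_3}\Big(\frac34u_1+\frac14u_3-8u_4+\frac12u_3+\frac12u_4-8u_1\Big)\le\frac34M\le M(1-D/8).$$

*Data columns when $D<1$.* Let $\bar A_h$ be nearest to $u$, so that $o_h\le D/2<1/2$. Every data column of $W$ satisfies $\langle W_j,\bar A_h\rangle\le0$, and therefore $\langle W_j,u\rangle\le D$.

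Let $\kappa_j$ be the mass of $P_j$ on the support of $A_h$. The term for column $j$ is at most
$$xD-8(x/2-\kappa_j)_+\le2\kappa_jD.$$
By (6), $\sum_j\kappa_j\le b(1+11\tau)\le2b$. The total is thus at most $4bD$.

*Data columns when $D\ge1$.* Let $\pi_g$ be the mass of $u$ on the first two rows of block $g$. Keeping only the positive entries of $W_j$, and only the penalty on these rows, bounds the term for column $j$ by
$$x\sum_gB_{gj}\pi_g-8\sum_g(x\pi_g-2B_{gj})_+. \tag{8}$$
If $\pi=0$, this vanishes. Otherwise, rescale $x$ so that $\sum_g\pi_g=1$. Choose $\pi_*>0$ such that $\{g:\pi_g\ge\pi_*\}$ and $\{g:\pi_g\le\pi_*\}$ each have $\pi$-mass at least $1/2$. Put $\pi'_g=\pi_g\mathbb 1\{\pi_g\le\pi_*\}$.

Suppose that (8) is positive. Then $x>0$ and
$$\sum_g(\pi_g-2B_{gj}/x)_+<1/8.$$
This has two consequences.

- We must have $x<4/\pi_*$, since otherwise the indices with $\pi_g\ge\pi_*$ would contribute at least $1/4$ to the sum. So (8) is less than $4/\pi_*$.
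- The set $\{g:B_{gj}=0\}$ has $\pi$-mass below $1/8$. So $(H^\top\pi')_j>1/2-2/8=1/4$.

The number of columns with the second property is at most
$$16\|H^\top\pi'\|_2^2\le48b\|\pi'\|_2^2\le48b\pi_*.$$
The data columns therefore contribute at most $192b\le192bD$. ∎

**Under $\Pi_1$, the array is far from the null.** Work on the event (6). Let $q\in\mathcal M_k$, and write $Q=\|P\|_1q=\sum_{z=1}^kQ_z$ with each $Q_z$ non-negative of rank at most one. As $P\ge0$, we have $\sum_z(Q_z-P)_+\le(Q-P)_+$ entrywise. Summing Lemma 4 over $z$ gives
$$\langle W,Q\rangle\le kM+8\|Q-P\|_1.$$
Together with (7) and $\|W\|_\infty\le1$, this yields
$$9\|Q-P\|_1\ge2\tau|\mathcal V|\ge\tau mb/2.$$

Now $\|P\|_1\le2kM+3mb$ and $k\le5m$. Hence $P/\|P\|_1$ is at total variation distance at least $\tau/C_4$ from $\mathcal M_k$, for an absolute constant $C_4$. We take $\tau=C_4\varepsilon$ and $\varepsilon_0=1/(11C_4)$.

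**The counts are almost identically distributed.** When $B_{gj}=1$, the total count in the last two rows of block $g$ and column $j$ is ${\rm Poi}\{2\lambda(1+\tau V_{gj})\}$. It is sufficient for $V_{gj}$.

With $y_-=1-\tau$ and $y_+=1+648\tau K^2$,
$$\frac{(y_+-y_-)^2}{y_++y_-}\le\min\{(649\tau K^2)^2,\ 649\tau K^2\}.$$
Lemma 2 therefore applies with
$$\lambda=c\max\Big\{\frac1{\tau^2K^3},\frac1{\tau K}\Big\}.$$
The two laws of the counts are then within distance $mb\,2^{-K}\le1/d_2$. Lemma 1 with $s_0=kM\ge kd_2$ completes the proof. ∎

## B Proofs of results in Section 4

Let $\mathcal E$ be the event that $p_{i\cdot}\le2r_i$ and $p_{\cdot j}\le2t_j$ for all $i,j$. The first inequality is automatic if $p_{i\cdot}\le2/d_1$. Otherwise, by Chernoff's bound, it fails with probability at most $e^{-n/(4d_1)}$. The same argument applies to columns. So (4) gives
$$\mathbb P(\mathcal E^c)\le(2d_2)^{1-C/4},$$
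which is at most $\alpha/2$ for large $C$. Below we condition on the first part of the sample and assume that $\mathcal E$ holds.

For a fresh observation $(x,y)$, put $\xi=e_xe_y^\top/\sqrt{r_xt_y}$, so that $\mathbb E\xi=\tilde p$. Write $\Delta=\|p-\hat q\|_w$.

### B.1 Proof of Theorem 3

Condition also on $\hat q$. Then $\mathbb ET=\Delta^2$. If $\mathscr C$ is the covariance operator of $\xi$, the Hoeffding decomposition gives
$${\rm Var}\,T\le\frac4n\|\mathscr C\|_{\rm op}\Delta^2+\frac2{n(n-1)}\|\mathscr C\|_{\rm HS}^2.$$
The operator $\mathscr C$ is dominated by the diagonal operator with entries $p_{ij}/(r_it_j)$. Since $r_i\ge1/d_1$ and $t_j\ge1/d_2$, we obtain
$$\|\mathscr C\|_{\rm op}\le2d_1,\qquad\|\mathscr C\|_{\rm HS}^2\le d_1d_2\|\tilde p\|_{\rm HS}^2.$$

For unit vectors $f,g$, Cauchy–Schwarz gives
$$f^\top\tilde pg\le\Big(\sum_i\frac{p_{i\cdot}f_i^2}{r_i}\Big)^{1/2}\Big(\sum_j\frac{p_{\cdot j}g_j^2}{t_j}\Big)^{1/2}\le2.$$
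So the singular values of $\tilde p$ are at most $2$. Moreover, $\tilde p$ is within Hilbert–Schmidt distance $\Delta$ of a matrix of rank at most $k$. The Eckart–Young theorem therefore gives $\|\tilde p\|_{\rm HS}^2\le4k+\Delta^2$. By (4), for $C\ge2$,
$${\rm Var}\,T\le\frac{8d_1\Delta^2}n+\frac{4d_1d_2(4k+\Delta^2)}{n^2}\le\frac{28}C\max(\Delta,\varepsilon)^4.$$

If $\Delta\le\varepsilon/2$, Chebyshev's inequality gives $\mathbb P(T>\varepsilon^2/2)\le448/C$. This proves (i).

If $p\in\mathcal Q_\varepsilon$, then $\hat q\in\mathcal M_k$ and $\sum_{i,j}r_it_j=4$ imply $2\varepsilon\le\|p-\hat q\|_1\le2\Delta$. Chebyshev's inequality now gives $\mathbb P(T\le\varepsilon^2/2)\le112/C$. This proves (ii). ∎

### B.2 Proof of Theorem 4

Let $\Xi$ be the average of $\xi-\tilde p$ over the second part of the sample. As $p\in\mathcal M_k$ and $\hat q-p$ has rank at most $2k$, the definition of $\hat q$ gives
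$$\Delta^2\le2\langle\Xi,\widetilde{\hat q-p}\rangle\le2\sqrt{2k}\,\|\Xi\|_{\rm op}\Delta. \tag{9}$$

We use the matrix Bernstein inequality in the following form [21, Corollary 6.2.1]. Suppose that a random $d_1\times d_2$ matrix $\xi$ satisfies $\|\xi\|_{\rm op}\le L$ and $\max\{\|\mathbb E\xi\xi^\top\|_{\rm op},\|\mathbb E\xi^\top\xi\|_{\rm op}\}\le v$. Then the centred average $\Xi$ of $n$ independent copies satisfies
$$\mathbb E\|\Xi\|_{\rm op}\le\sqrt{\frac{2v\log(d_1+d_2)}n}+\frac{2L\log(d_1+d_2)}{3n}.$$

Here we may take $L=d_2$. The matrix $\mathbb E\xi\xi^\top$ is diagonal with entries $\sum_jp_{ij}/(r_it_j)\le2d_2$, and likewise $\|\mathbb E\xi^\top\xi\|_{\rm op}\le2d_1$. So we may take $v=2d_2$, which gives
$$\mathbb E\|\Xi\|_{\rm op}\le3\sqrt{d_2\log(2d_2)/n}.$$
By (4) and (9), $\mathbb E\Delta\le9\varepsilon/\sqrt C$. Markov's inequality then gives $\mathbb P(\Delta>\varepsilon/2)\le18/\sqrt C$, which is at most $\alpha/2$ for large $C$. ∎
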